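\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}

\title{A weighted Tur\'an theorem for triangles and short proofs of Ramsey-Tur\'an bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Balogh, Brada\v{c} and Lidick\'y proved the Ramsey-Tur\'an bounds $\varrho_4(11)\le 4/7$, $\varrho_5(12)\le 10/19$, $\varrho_6(12)\le 5/12$ and $\varrho_6(14)\le 12/23$ by computer-assisted flag algebra calculations. We give one short proof of all four, without a computer. It uses only a bound on the weight of an edge and a bound on the weight of a triangle in the cluster graph. The same argument gives $\varrho_5(13)=5/9$ and $\varrho_7(16)=14/27$, two cases which they left open.
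\end{abstract}
\emph{Keywords: Ramsey-Tur\'an density, weighted graphs, graph Lagrangians.}

\section{Introduction}
\subsection{Ramsey-Tur\'an theory}

The extremal graphs in Tur\'an's theorem contain independent sets of linear size. Ramsey-Tur\'an theory asks how many edges a $K_q$-free graph can have once such sets are forbidden. More generally, let $\alpha_p(G)$ be the largest size of a vertex set of $G$ that spans no $K_p$, and let $RT_p(n,K_q,m)$ be the largest number of edges in a $K_q$-free graph $G$ on $n$ vertices with $\alpha_p(G)\le m$. The \emph{Ramsey-Tur\'an density} is
\[
\varrho_p(q):=\lim_{\eta\to0}\lim_{n\to\infty}\frac{RT_p(n,K_q,\eta n)}{\binom n2}.
\]
All upper bounds below hold with $\limsup$ as the inner limit.

For $p=2$ these densities are known, through the work of Erd\H{o}s and S\'os~\cite{ES}, Szemer\'edi~\cite{Sz72}, Bollob\'as and Erd\H{o}s~\cite{BE}, and Erd\H{o}s, Hajnal, S\'os and Szemer\'edi~\cite{EHSS}. For general $p$, Erd\H{o}s, Hajnal, Simonovits, S\'os and Szemer\'edi~\cite{EHSSS} conjectured a formula and proved it for $q\equiv1\pmod p$. Liu, Reiher, Sharifzadeh and Staden~\cite{LRSS} showed that the formula fails in general. They also confirmed it for $p\in\{3,4\}$ and $q\equiv 2\pmod p$, and constructed graphs of the conjectured density in about half of all cases. In particular, by~\cite[Corollary~1.2]{LRSS},
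\begin{equation}\label{eq:lower}
\varrho_p(2p+\ell+1)\ge\frac{2p}{4p-\ell}\qquad\text{for all integers } 1\le \ell\le p/2 .
\end{equation}

Our purpose is to give a simple proof of the following result.

\begin{theorem}[Balogh, Brada\v{c} and Lidick\'y~{\cite[Theorem~1.2]{BBL}}]\label{thm:main}
We have
\[
\varrho_4(11)\le\frac47,\qquad \varrho_5(12)\le\frac{10}{19},\qquad \varrho_6(12)\le\frac5{12},\qquad \varrho_6(14)\le\frac{12}{23}.
\]
Together with \eqref{eq:lower}, this gives $\varrho_5(12)=\frac{10}{19}$.
\end{theorem}

The proof in~\cite{BBL} passes to a weighted cluster graph. For each of the four bounds it then finds a list of forbidden weighted cliques, and solves the resulting extremal problem by computer, using Razborov's flag algebras~\cite{Raz}. We are not aware of an earlier computer-free proof. Ours treats the four bounds together, and the only result it quotes for them is the regularity lemma. A few more lines of arithmetic give further values.

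\begin{theorem}\label{thm:more}
We have
\[
\varrho_p(2p+2)=\frac{2p}{4p-1}\quad\text{for } 2\le p\le 11,\qquad\text{and}\qquad
\varrho_p(2p+3)=\frac{p}{2p-1}\quad\text{for } 4\le p\le 8.
\]
\end{theorem}

To our knowledge, the first formula is new for $p\ge7$ and the second for $p\ge5$. They include $\varrho_7(16)$ and $\varrho_5(13)$, which are listed in~\cite{BBL} as being beyond the available computing power.

\subsection{Weighted Tur\'an problems}

A \emph{weight matrix} of order $m$ is a symmetric $m\times m$ matrix $A=(a_{ij})$ with nonnegative entries and zero diagonal. We regard it as an edge-weighted graph on $[m]$. Its \emph{Lagrangian} is
\[
g(A):=\max\Big\{\bx^\intercal A\bx:\ x_1,\dots,x_m\ge0,\ \sum_{i=1}^m x_i=1\Big\},
\]
and a vector at which the maximum is attained is called \emph{optimal}.

\begin{definition}
A weight matrix is \emph{$(h,t)$-bounded} if all its entries are at most $h$, and $a_{ij}+a_{ik}+a_{jk}\le t$ for all distinct $i,j,k$.
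\end{definition}

The following inequality replaces all the flag algebra calculations.

\begin{theorem}\label{thm:weighted}
Let $t\ge 2h>0$, and let $A$ be an $(h,t)$-bounded weight matrix of order $m$.
\begin{enumerate}[label=\alph*)]
\item If $m=3$ and $t<6h$, then $\displaystyle g(A)\le\frac{2h^2}{6h-t}$.
\item If $m\ge4$, then $\displaystyle g(A)\le\frac t3\Big(1-\frac1m\Big)$.
\end{enumerate}
\end{theorem}

For $t\le3h$ both parts are sharp: take the triangle with weights $h,h,t-2h$ in a), and give every edge weight $t/3$ in b). The same triangle is extremal in~\cite[Theorem~3.2]{BBL}. Tur\'an problems in which the total weight on every set of a given size is bounded were studied by Bondy and Tuza~\cite{BT} and by F\"uredi and K\"undgen~\cite{FK}.

The passage from graphs to weight matrices is not new. It goes back to~\cite{EHSS,EHSSS}, and we follow the version of~\cite{LRSS}, with integer weights and Lagrangians. Bounds on a single weight in terms of the number of clusters are also known; compare~\cite[Theorem~1.5]{LRSS} and~\cite[Section~4.4]{BBL}. What we add is Theorem~\ref{thm:weighted}, and the observation that one linear constraint on triangles is the only other information needed.

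Section~\ref{sec:weighted} contains the proof of Theorem~\ref{thm:weighted}. In Section~\ref{sec:rt} we carry out the reduction in full and deduce Theorems~\ref{thm:main} and~\ref{thm:more}.

\section{Proof of Theorem~\ref{thm:weighted}}\label{sec:weighted}

We start with two standard facts about optimal vectors, which are also used in~\cite{LRSS,BBL}. The argument is that of Motzkin and Straus~\cite{MS}.

\begin{lemma}\label{lem:opt}
Let $\bx$ be optimal for a weight matrix $A$.
\begin{enumerate}[label=\alph*)]
\item If $x_i>0$, then $(A\bx)_i=g(A)$.
\item If $\bx$ has the smallest support among the optimal vectors, then $a_{ij}>0$ for all distinct $i,j$ in its support.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\ne j$ be in the support. For $-x_i\le\tau\le x_j$, the vector $\by=\bx+\tau(\be_i-\be_j)$ is nonnegative with sum $1$, and
\[
\by^\intercal A\by=g(A)+2\tau\big((A\bx)_i-(A\bx)_j\big)-2\tau^2a_{ij}.
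\]
This is largest at $\tau=0$, so $(A\bx)_i=(A\bx)_j$. Since $\sum_i x_i(A\bx)_i=g(A)$, part a) follows. If $a_{ij}=0$, then $\tau=x_j$ gives an optimal vector with smaller support, which proves b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Write $g=g(A)$ and let $\bx$ be optimal, with the indices ordered so that $x_1\ge\dots\ge x_m$. We may assume that $g>0$, and hence that $x_2>0$.

\smallskip
a) The smallest of the products $x_1x_2$, $x_1x_3$, $x_2x_3$ is the last one. Putting $y=x_2+x_3$ and using $t\ge2h$, we get
\begin{align*}
\frac g2&=(a_{12}+a_{13}+a_{23})x_2x_3+a_{12}(x_1x_2-x_2x_3)+a_{13}(x_1x_3-x_2x_3)\\
&\le hy(1-y)+(t-2h)x_2x_3\ \le\ hy-\frac{6h-t}{4}\,y^2\ \le\ \frac{h^2}{6h-t}.
\end{align*}

b) We use induction on $m$. Let $m=4$, so that $s:=x_1+x_2\ge1/2$. By Lemma~\ref{lem:opt}a),
\begin{align*}
2g=(A\bx)_1+(A\bx)_2&=a_{12}s+(a_{13}+a_{23})x_3+(a_{14}+a_{24})x_4\\
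&\le a_{12}s+(t-a_{12})(1-s)\ =\ t(1-s)+a_{12}(2s-1).
\end{align*}
As $a_{12}\le t/2$, the last expression is at most $t/2$. Thus $g\le t/4$, as required.

For $m\ge5$, delete the last index from $A$ and $\bx$ to obtain $A'$ and $\bx'$. Lemma~\ref{lem:opt}a) gives $x_m(A\bx)_m=x_mg$, which is also true if $x_m=0$. Therefore
\[
(1-2x_m)g=\bx'^{\intercal}A'\bx'\le(1-x_m)^2g(A').
\]
The function $\frac{(1-y)^2}{1-2y}=1+\frac{y^2}{1-2y}$ increases on $[0,1/2)$, and $x_m\le1/m$. By the induction hypothesis,
\[
g\le\frac{(m-1)^2}{m(m-2)}\cdot\frac t3\cdot\frac{m-2}{m-1}=\frac t3\Big(1-\frac1m\Big).\qedhere
\]
\end{proof}

\section{Ramsey-Tur\'an density}\label{sec:rt}

Fix integers $q>p\ge2$. For $2\le m\le q-p$, put
\[
h_m:=\min\{p,\ q-p+1-m\}\qquad\text{and}\qquad t_m:=q+2-m.
\]
Note that $h_m\ge1$ and $t_m=(q-p+1-m)+p+1>2h_m$.

\subsection{Reduction to weight matrices}

For disjoint nonempty vertex sets $U,W$, let $d(U,W)=e(U,W)/(|U||W|)$. The pair $(U,W)$ is \emph{$\varepsilon$-regular} if $|d(X,Y)-d(U,W)|\le\varepsilon$ for all $X\subseteq U$ and $Y\subseteq W$ with $|X|\ge\varepsilon|U|$ and $|Y|\ge\varepsilon|W|$.

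\begin{lemma}[Szemer\'edi~\cite{Sz78}]\label{lem:reg}
For every $\varepsilon>0$ there is $M$ such that every graph on $n\ge M$ vertices has a vertex partition $V_0\cup V_1\cup\dots\cup V_k$ with $1/\varepsilon\le k\le M$, $|V_0|\le\varepsilon n$ and $|V_1|=\dots=|V_k|$, in which all but at most $\varepsilon k^2$ of the pairs $(V_i,V_j)$, $1\le i<j\le k$, are $\varepsilon$-regular.
\end{lemma}

The next lemma is a weak form of the embedding lemmas in~\cite{LRSS} and~\cite[Lemma~4.1]{BBL}. Each cluster offers a $K_p$, and a later cluster joined to it with weight $a$ costs at most $p-a$ of these $p$ vertices.

\begin{lemma}\label{lem:embed}
Let $0<\delta<1/p$, $\gamma=\delta/2^{p+1}$ and $\varepsilon=\gamma^q/(q+1)$. Let $V_1,\dots,V_m$, where $m\le q$, be disjoint sets of $N$ vertices each in a graph $G$ with $\alpha_p(G)<\varepsilon N$. Suppose that for all $i<j$ the pair $(V_i,V_j)$ is $\varepsilon$-regular of density $d_{ij}\ge\frac{a_{ij}-1}{p}+\delta$, where $a_{ij}\in[p]$. Then $G$ has a clique of order $s_1+\dots+s_m$, where
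\[
s_i:=\max\Big\{1,\ p-\sum_{j>i}(p-a_{ij})\Big\}.
\]
\end{lemma}

\begin{proof}
For $i=1,\dots,m$ in turn we choose a clique $Q_i\subseteq V_i$ with $|Q_i|\ge s_i$. Before step $i$ we have, for each $j\ge i$, a set $U_j\subseteq V_j$ of size at least $\gamma^{i-1}N$ that is completely joined to $Q_1\cup\dots\cup Q_{i-1}$. Initially $U_j=V_j$. In step $i$ it suffices to find $Q_i\subseteq U_i$ whose common neighbourhood in $U_j$ has size at least $\gamma|U_j|$ for every $j>i$; these neighbourhoods are the new sets $U_j$.

All current sets have size at least $(q+1)\varepsilon N$. By regularity, for each $j>i$, fewer than $\varepsilon N$ vertices of $U_i$ have fewer than $(d_{ij}-\varepsilon)|U_j|$ neighbours in $U_j$. Discarding all these vertices leaves at least $\varepsilon N$ vertices of $U_i$, and among them we find a $p$-clique $Q$. As $\varepsilon\le\delta/2$, every vertex of $Q$ has at least
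\[
\Big(\frac{a_{ij}-1}{p}+\frac\delta2\Big)|U_j|\ \ge\ \gamma|U_j|
\]
neighbours in $U_j$, for each $j>i$. If $s_i=1$, let $Q_i$ be a single vertex of $Q$.

Suppose that $s_i>1$. For $j>i$, let $W_j$ be the set of vertices of $U_j$ with at least $a_{ij}$ neighbours in $Q$. Then
\[
(a_{ij}-1+p\delta/2)|U_j|\le e(Q,U_j)\le(a_{ij}-1)|U_j|+p|W_j|,
\]
so $|W_j|\ge\delta|U_j|/2$. Since $Q$ has $2^p$ subsets, at least $\gamma|U_j|$ vertices of $W_j$ have the same neighbourhood $S_j$ in $Q$, and $|Q\setminus S_j|\le p-a_{ij}$. We take $Q_i=Q\setminus\bigcup_{j>i}(Q\setminus S_j)$, which has at least $s_i$ vertices.
\end{proof}

\begin{lemma}\label{lem:reduce}
Let $b\ge0$. Suppose that for every $2\le m\le q-p$, every $(h_m,t_m)$-bounded weight matrix of order $m$ has Lagrangian at most $b$. Then $\varrho_p(q)\le b/p$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1/p$. Take $\varepsilon$ from Lemma~\ref{lem:embed} and $M$ from Lemma~\ref{lem:reg}. Let $G$ be a $K_q$-free graph on $n\ge M$ vertices with $\alpha_p(G)\le\varepsilon n/(2M)$, and let $V_0,\dots,V_k$ be the partition given by Lemma~\ref{lem:reg}. The common size $N$ of $V_1,\dots,V_k$ exceeds $n/(2M)$, so $\alpha_p(G)<\varepsilon N$.

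Define a weight matrix $A$ of order $k$ by $a_{ij}=\lceil p(d(V_i,V_j)-\delta)\rceil$ if $i\ne j$ and $(V_i,V_j)$ is $\varepsilon$-regular, and $a_{ij}=0$ otherwise. Its entries lie in $\{0,\dots,p\}$, and every regular pair satisfies
\[
\frac{a_{ij}-1}{p}+\delta<d(V_i,V_j)\le\frac{a_{ij}}p+\delta .
\]
At most $\frac52\varepsilon n^2$ edges meet $V_0$, lie inside a cluster, or lie in an irregular pair. Hence, considering the vector $(1/k,\dots,1/k)$, we get
\begin{equation}\label{eq:count}
\frac{2e(G)}{n^2}\le\frac1p\sum_{i,j}\frac{a_{ij}}{k^2}+\delta+5\varepsilon\le\frac{g(A)}p+4\delta .
\end{equation}

We claim that $g(A)\le b$, and may assume that $g(A)>0$. Take an optimal vector with smallest support, and renumber the clusters so that this support is $[m]$, where $m\ge2$. The submatrix $A'$ on $[m]$ has $g(A')=g(A)$, and its off-diagonal entries are positive by Lemma~\ref{lem:opt}b). Thus Lemma~\ref{lem:embed} applies to any $q$ or fewer of $V_1,\dots,V_m$, taken in any order. Each cluster contributes at least one vertex and $G$ is $K_q$-free, so $m<q$.

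Now apply Lemma~\ref{lem:embed} to all $m$ clusters. We have $s_m=p$ and $s_{m-1}=a_{m-1,m}$, so
\[
(m-2)+a_{m-1,m}+p\le q-1 .
\]
In particular, $m\le q-p$ and $a_{m-1,m}\le h_m$. If $m\ge3$, then also $s_{m-2}\ge a_{m-2,m-1}+a_{m-2,m}-p$, so
\[
(m-3)+a_{m-2,m-1}+a_{m-2,m}+a_{m-1,m}\le q-1 .
\]
That is, the last triangle has weight at most $t_m$. Any pair or triple of the clusters can be placed last, so $A'$ is $(h_m,t_m)$-bounded, and the claim follows.

By \eqref{eq:count}, we obtain $\varrho_p(q)\le b/p+4\delta$. Letting $\delta\to0$ finishes the proof.
\end{proof}

\subsection{$\varrho_4(11)$, $\varrho_5(12)$, $\varrho_6(12)$ and $\varrho_6(14)$}

Let $A$ be an $(h_m,t_m)$-bounded weight matrix of order $m$. If $m=2$, then clearly $g(A)\le h_2/2$. For larger $m$ we use Theorem~\ref{thm:weighted}. Provided that $t_3<6h_3$, this gives
\begin{equation}\label{eq:cases}
g(A)\le\begin{cases}
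h_2/2&\text{if } m=2,\\[2pt]
2h_3^2/(6h_3-t_3)&\text{if } m=3,\\[2pt]
\varphi(m)&\text{if } m\ge4,
\end{cases}
\end{equation}
where
\[
\varphi(m):=\frac{t_m}{3}\Big(1-\frac1m\Big)=\frac13\Big(q+3-m-\frac{q+2}m\Big).
\]
Observe that $\varphi(m+1)\le\varphi(m)$ whenever $m(m+1)\ge q+2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In all four cases $q+2\le20$, so $\varphi(m)\le\varphi(4)=(q-2)/4$ for every $m\ge4$. The table lists the three bounds in \eqref{eq:cases} and their maximum $b$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccc|ccc|c|c}
$(p,q)$ & $h_2$ & $h_3$ & $t_3$ & $m=2$ & $m=3$ & $m\ge4$ & $b$ & $b/p$\\ \hline
$(4,11)$ & $4$ & $4$ & $10$ & $2$ & $16/7$ & $9/4$ & $16/7$ & $4/7$\\
$(5,12)$ & $5$ & $5$ & $11$ & $5/2$ & $50/19$ & $5/2$ & $50/19$ & $10/19$\\
$(6,12)$ & $5$ & $4$ & $11$ & $5/2$ & $32/13$ & $5/2$ & $5/2$ & $5/12$\\
$(6,14)$ & $6$ & $6$ & $13$ & $3$ & $72/23$ & $3$ & $72/23$ & $12/23$
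\end{tabular}
\end{center}
Lemma~\ref{lem:reduce} now gives the four upper bounds. The matching lower bound for $\varrho_5(12)$ is \eqref{eq:lower} with $p=5$ and $\ell=1$.
\end{proof}

\subsection{$\varrho_p(2p+2)$ and $\varrho_p(2p+3)$}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Write $q=2p+\ell+1$ with $\ell\in\{1,2\}$, and let $b=2p^2/(4p-\ell)$. In the stated ranges $\ell\le p/2$, so \eqref{eq:lower} gives $\varrho_p(q)\ge b/p$.

For the upper bound, note that $h_2=h_3=p$ and $t_3=2p+\ell$. The first two bounds in \eqref{eq:cases} are therefore $p/2\le b$ and $b$. Since $q+2\le30$, we have $\varphi(m)\le\varphi(5)$ for all $m\ge5$. By Lemma~\ref{lem:reduce}, it remains to check that $\varphi(4)$ and $\varphi(5)$ are at most $b$.

If $\ell=1$, then $\varphi(4)=p/2\le b$. The inequality $\varphi(5)=4(2p-1)/15\le b$ is equivalent to $p^2-12p+2\le0$, which holds for $2\le p\le11$.

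If $\ell=2$, then $b=p^2/(2p-1)$ and $\varphi(4)=(2p+1)/4\le b$. The inequality $\varphi(5)=8p/15\le b$ is equivalent to $p\le8$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBL} J.~Balogh, D.~Brada\v{c} and B.~Lidick\'y, Weighted Tur\'an theorems with applications to Ramsey-Tur\'an type of problems, arXiv:2302.07859 (2023).

\bibitem{BE} B.~Bollob\'as and P.~Erd\H{o}s, On a Ramsey-Tur\'an type problem, \emph{J. Combin. Theory Ser. B} 21 (1976), 166--168.

\bibitem{BT} J.~A.~Bondy and Zs.~Tuza, A weighted generalization of Tur\'an's theorem, \emph{J. Graph Theory} 25 (1997), 267--275.

\bibitem{EHSSS} P.~Erd\H{o}s, A.~Hajnal, M.~Simonovits, V.~T.~S\'os and E.~Szemer\'edi, Tur\'an-Ramsey theorems and $K_p$-independence numbers, \emph{Combin. Probab. Comput.} 3 (1994), 297--325.

\bibitem{EHSS} P.~Erd\H{o}s, A.~Hajnal, V.~T.~S\'os and E.~Szemer\'edi, More results on Ramsey-Tur\'an type problems, \emph{Combinatorica} 3 (1983), 69--81.

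\bibitem{ES} P.~Erd\H{o}s and V.~T.~S\'os, Some remarks on Ramsey's and Tur\'an's theorem, in \emph{Combinatorial Theory and its Applications II}, North-Holland, 1970, 395--404.

\bibitem{FK} Z.~F\"uredi and A.~K\"undgen, Tur\'an problems for integer-weighted graphs, \emph{J. Graph Theory} 40 (2002), 195--225.

\bibitem{LRSS} H.~Liu, C.~Reiher, M.~Sharifzadeh and K.~Staden, Geometric constructions for Ramsey-Tur\'an theory, \emph{J. Eur. Math. Soc.} 28 (2026), 79--112. Statements are numbered as in arXiv:2103.10423.

\bibitem{MS} T.~S.~Motzkin and E.~G.~Straus, Maxima for graphs and a new proof of a theorem of Tur\'an, \emph{Canad. J. Math.} 17 (1965), 533--540.

\bibitem{Raz} A.~A.~Razborov, Flag algebras, \emph{J. Symbolic Logic} 72 (2007), 1239--1282.

\bibitem{Sz72} E.~Szemer\'edi, On graphs containing no complete subgraph with 4 vertices (in Hungarian), \emph{Mat. Lapok} 23 (1972), 113--116.

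\bibitem{Sz78} E.~Szemer\'edi, Regular partitions of graphs, in \emph{Probl\`emes combinatoires et th\'eorie des graphes}, Colloq. Internat. CNRS 260, Paris, 1978, 399--401.

\end{thebibliography}

\end{document}
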